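\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\title{Sums of Gaussian vectors and projection onto convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a subgaussian random vector, divided by a universal
constant, is a sum of three standard Gaussian vectors, and that M. Talagrand's
convexity problem has a positive answer. Both facts come from one inequality for
the orthogonal projection onto convex functions in $L^2(\gamma_n)$. The main
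theorems of A. Song on sums of Gaussian vectors follow with explicit constants.
The subgaussian comparison theorem is proved along the way, and no transport
map, martingale coupling theorem or majorizing measure is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, and let $A_{(q)}$ be
the Minkowski sum of $q$ copies of a set $A$. This note concerns two questions.
The first is due to M. Talagrand.

\begin{prob}[Convexity problem \cite{Tal95}]\label{T}
Is there a universal $q$ such that $A_{(q)}$ contains a convex body of Gaussian
measure at least $\frac12$ whenever $A\subset\R^n$ is closed and
$\gamma_n(A)\geq\frac23$?
\end{prob}

The second is due to A. Song. Say that a random vector $X$ is
$\kappa$-subgaussian if $\PP[|\ip{X}{v}|\geq s]\leq 2e^{-s^2/2\kappa^2}$ for all
unit vectors $v$ and all $s\geq0$.

\begin{prob}[Subgaussian vector problem \cite{Son26}]\label{S}
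Is there a universal $q$ such that every centered $1$-subgaussian random vector
in $\R^n$ is a sum of $q$ standard Gaussian vectors, not necessarily
independent?
\end{prob}

The paper \cite{Son26} has three main theorems: the two problems are equivalent;
a real random variable that is centered and sufficiently subgaussian is a sum of
three standard Gaussians; and Problem \ref{S} has a positive answer under a
bound on norm and covariance. D. Hua, A. Song and S. Tudose \cite{HST26} later
solved both problems. Our purpose is to prove all of this by one short argument.

\subsection*{Sums of Gaussian vectors}

\begin{thm}[Three Gaussians]\label{thm:three}
Let $X$ be a random vector in $\R^n$ such that
\begin{equation}\label{mgf}
\E\, e^{\ip{t}{X}}\leq e^{\|t\|^2/2}\quad\text{for all }t\in\R^n.
\end{equation}
Then $X/20$ is a sum of three standard Gaussian vectors.
\end{thm}

\begin{cor}[Tails, norm and covariance]\label{cor:S}
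Let $X$ be a centered random vector in $\R^n$. Assume that either
\begin{enumerate}
\item[(a)] $X$ is $1$-subgaussian, or
\item[(b)] $\|X\|\leq\Lambda$ almost surely and
$\|\Cov X\|\leq\Lambda^2e^{-\Lambda^2}$, for some $\Lambda\geq1$.
\end{enumerate}
Then $X/80$ is a sum of three standard Gaussian vectors, and $X$ is a sum of
$240$.
\end{cor}

Case (a) answers Problem \ref{S}. For $n=1$ it is the three Gaussians theorem
\cite[Theorem 0.4]{Son26}, with $\kappa=\frac1{80}$. Case (b) is the norm versus
covariance theorem \cite[Theorem 0.5]{Son26}.

\subsection*{Sums of large sets}

For a bounded Borel function $f$ on $\R^n$, let $\Pi f$ be the convex function
nearest to $f$ in $L^2(\gamma_n)$.

\begin{thm}[An explicit convex set]\label{thm:convex}
Let $A\subset\R^n$ be a Borel set with $\gamma_n(A)>\frac34$, and let
$K_A:=\{\Pi\mathbf 1_{\R^n\setminus A}\leq\frac12\}$. Then $K_A$ is closed and
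convex,
$$\gamma_n(K_A)\geq2\gamma_n(A)-1\quad\text{and}\quad K_A\subset A+A+A.$$
\end{thm}

\begin{cor}[Five summands]\label{cor:T}
Problem \ref{T} has a positive answer with $q=5$. The convex body can be chosen
invariant under every orthogonal map that preserves $A$.
\end{cor}

In the notation of \cite[Section 1]{Son26}, the two corollaries give
$q'_{C,n}\leq q_{C,n}\leq5$ and $q_{S,n}\leq240$ for all $n$. We thus obtain the
equivalence theorem \cite[Theorems 0.3 and 1.1]{Son26} by proving each of the
statements that it compares. The invariance in Corollary \ref{cor:T} also gives
the permutation invariant case \cite[Corollary 0.6]{Son26}.

\subsection*{Background and context}

In \cite{Son26} the three main theorems have separate proofs. The equivalence
rests on the subgaussian comparison theorem \cite{Tal87} and on a theorem of
Dadush, Garg, Lovett and Nikolov. The one-dimensional theorem uses a delicate
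explicit coupling. The norm versus covariance theorem uses the solution of the
Kadison--Singer problem and Caffarelli's contraction theorem.

The closest earlier work is \cite{HST26}, whose route has four stages.
\begin{enumerate}
\item A multiple of $X$ is dominated in convex order by a Gaussian vector $G$.
This is quoted from R. van Handel \cite{Van25}. The short proof of Song and
Talagrand \cite{ST26} deduces it from the comparison theorem of \cite{Tal87}, a
consequence of the majorizing measure theorem.
\item After a reduction to finite support and strict domination, Strassen's
theorem and an entropy maximization give a martingale coupling in which $G$ is
uniformly log-concave given $X$.
\item Caffarelli's theorem and It\^o's formula split $G-X$ into two Gaussians.
\item A Hahn--Banach argument of Talagrand then produces the convex body.
Sharper and constructive versions of this stage are in \cite{Maz26}, see also
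\cite{Erc26}. They take the three Gaussians theorem as input.
\end{enumerate}

We keep the central idea of \cite{HST26}, which is to join a point to a Gaussian
vector through a log-concave measure with that barycenter. Our use of
log-sum-exp functions also echoes their softmax densities. What we believe to be
new is Lemma \ref{lem:projection}, which reads these measures off the first
variation of $\Pi f$. It replaces stages (2) and (4) together, with no
discretization or approximation of $X$, and it solves Problem \ref{T} without
passing through convex order or sums of three Gaussians.

For the other two stages we give direct proofs built from known ideas. Lemma
\ref{lem:two} is stage (3), proved by R. Eldan's stochastic localization
\cite{Eld16} in its Bayesian form \cite{EM22} and a trick of B. Maurey
\cite[Proposition 8]{EL14}. Both \cite{Son26} and \cite{HST26} point out that
Eldan's method should apply here. Theorem \ref{thm:comparison} is stage (1). Its
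proof adapts the recent statistical approach to majorizing measures of J. Liu
\cite{Liu25}, R. Pathak and N. Zhivotovskiy \cite{PZ26a,PZ26b} and I. Zadik
\cite{Zad26}, arranged so that convex order comes out directly.

\subsection*{Overview}

Section \ref{sec:projection} proves that for every bounded Borel $f$ and every
integrable $X$,
$$\inf\,\E f(X+G_1+G_2)\leq\E\,\Pi f(X),$$
where the infimum is over couplings of $X$ with two standard Gaussian vectors.
In Section \ref{sec:vectors} we let $f$ vary and obtain Theorem
\ref{thm:three}. In Section \ref{sec:sets} we take $X$ constant and $f$ an
indicator, and Theorem \ref{thm:convex} follows from a union bound. These two
sections are independent of each other.

Besides textbook convexity and stochastic calculus, we use the Brascamp--Lieb
covariance bound. Gaussian isoperimetry enters once, to pass from the threshold
$\frac34$ to $\frac23$.

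\subsection*{Conventions and notations}

Throughout, $G$ has law $\gamma_n$. As in \cite{Son26}, $X$ is a sum of $q$
standard Gaussian vectors if some coupling of $q$ such vectors has a sum with
the law of $X$. Probability spaces are enlarged when needed. Convex functions
are finite on all of $\R^n$, so they are continuous and have affine minorants.
The symbol $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm
for matrices, and $B(0,\rho)$ is a closed ball.

\section{The projection inequality}\label{sec:projection}

\subsection{Tilted measures}

Let $V$ be convex and set
$\Psi(r):=\log\int e^{\ip{r}{y}-V(y)}\,d\gamma_n(y)$. This function is finite
and smooth. Its gradient and Hessian at $r$ are the mean and covariance of the
probability measure proportional to $e^{\ip{r}{y}-V(y)}d\gamma_n(y)$. Since
$e^{-V}\gamma_n$ has full support, the Hessian is positive definite and, for
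each $x$, $\Psi(r)-\ip{r}{x}\to\infty$ as $\|r\|\to\infty$. So
$\Psi(r)-\ip{r}{x}$ has a unique minimizer $r(x)$, which is smooth in $x$ by the
inverse function theorem. The probability measure
$$d\mu^V_x(y)\ \propto\ e^{\ip{r(x)}{y}-V(y)}\,d\gamma_n(y)$$
has mean $x$.

Recall the Brascamp--Lieb bound \cite{BL76}: if $U$ is convex and $\alpha>0$,
the probability density proportional to $e^{-U(y)-\alpha\|y\|^2/2}$ has
covariance at most $\alpha^{-1}\Id$.

\begin{lem}[Two Gaussians]\label{lem:two}
Let $X$ be an integrable random vector, and let $Y$ have conditional law
$\mu^V_X$ given $X$. Then $Y=X+G_1+G_2$ for some standard Gaussian vectors
$G_1,G_2$.
\end{lem}

\begin{proof}
Let $B_t$ be a Brownian motion independent of $(X,Y)$, and work in the
filtration $\mathcal F_t$ of $\theta_t:=r(X)+tY+B_t$. By the Cameron--Martin and
Bayes formulas, the conditional density of $Y$ given $\mathcal F_t$ is
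proportional to
$$\exp\Big(\ip{\theta_t}{y}-V(y)-\frac{1+t}{2}\|y\|^2\Big).$$
Its mean $m_t$ is a smooth function of $(t,\theta_t)$, whose derivative in
$\theta_t$ is the covariance $C_t$. By the Brascamp--Lieb bound,
$0\leq C_t\leq(1+t)^{-1}\Id$. In particular
$\E\|Y-m_t\|^2=\E\Tr C_t\leq n/(1+t)$, so $m_t$ is a martingale that starts at
$X$ and converges to $Y$.

The process $W_t:=\theta_t-\theta_0-\int_0^tm_s\,ds$ is a continuous martingale
with quadratic variation $t\Id$, hence a Brownian motion. Apply It\^o's formula
to $m_t$. The drift vanishes because $m_t$ is a martingale, and therefore
$$Y-X=\int_0^\infty C_t\,dW_t.$$
Take an independent Brownian motion $W'$ and define $G_1,G_2$ by the two choices
of sign in
$$\int_0^\infty\frac{C_t}{2}\,dW_t\ \pm\
\int_0^\infty\Big(\frac{\Id}{(1+t)^2}-\frac{C_t^2}{4}\Big)^{1/2}dW'_t.$$
Their sum is $Y-X$. Each is the limit of a continuous martingale with
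deterministic quadratic variation $\int_0^t(1+s)^{-2}ds\,\Id$, which tends to
$\Id$. By L\'evy's characterization, each has law $\gamma_n$.
\end{proof}

\subsection{The nearest convex function}

The convex functions in $L^2(\gamma_n)$ form a closed convex cone. Indeed, a
convergent sequence has a subsequence converging almost everywhere, and convex
functions that converge on a dense set converge everywhere to a convex function
\cite[Theorem 10.8]{Roc70}. So $\varphi=\Pi f$ exists, is unique, and satisfies
\begin{equation}\label{variation}
\int(f-\varphi)(\psi-\varphi)\,d\gamma_n\leq0
\quad\text{for all convex }\psi\in L^2(\gamma_n).
\end{equation}

\begin{lem}[Projection]\label{lem:projection}
Let $f$ be a bounded Borel function and $\varphi=\Pi f$. Then
$\E\varphi(G)=\E f(G)$, and for all $\beta>0$ and $x\in\R^n$,
$$\int f\,d\mu_x^{\beta\varphi}\leq\varphi(x)+\frac{2n}{\beta}.$$
\end{lem}

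\begin{proof}
The first claim is \eqref{variation} with $\psi=\varphi\pm1$.

Let $Y$ have law $\mu_x^{\beta\varphi}$. Its density with respect to $\gamma_n$
is proportional to $w(y):=e^{\ip{r(x)}{y}-\beta\varphi(y)}$. This function grows
at most exponentially, so it lies in $L^2(\gamma_n)$. For $s>0$, the function
$$\psi_s(y):=\frac1\beta\log\big(e^{\beta\varphi(y)}+s\,e^{\ip{r(x)}{y}}\big)
=\varphi(y)+\frac1\beta\log\big(1+s\,w(y)\big)$$
is convex, being a log-sum-exp of convex functions, and
$0\leq\psi_s-\varphi\leq sw/\beta$. Insert $\psi_s$ in \eqref{variation}, divide
by $s$ and let $s\to0$. By dominated convergence
$\int(f-\varphi)w\,d\gamma_n\leq0$, that is,
$$\E f(Y)\leq\E\varphi(Y).$$

It remains to compare $\E\varphi(Y)$ with $\varphi(x)$, for which we use a crude
form of an inequality of M. Fradelizi \cite{Fra97}. Write the Lebesgue density
of $Y$ as $e^{-U}$. Convexity of $U$ and Jensen's inequality give
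$$2^n=\int e^{-U(\frac{x+y}{2})}\,dy\ \geq\ \E\,e^{\frac12(U(Y)-U(x))}
\ \geq\ e^{\frac12(\E U(Y)-U(x))}.$$
Since $U-\beta\varphi$ is convex and $\E Y=x$, we conclude that
\[
\beta\big(\E\varphi(Y)-\varphi(x)\big)\leq\E U(Y)-U(x)\leq2n\log2\leq 2n.\qedhere
\]
\end{proof}

\begin{cor}[Projection inequality]\label{cor:key}
For every bounded Borel function $f$, every integrable random vector $X$ and
every $\epsilon>0$, there are standard Gaussian vectors $G_1,G_2$ coupled with
$X$ such that
$$\E f(X+G_1+G_2)\leq\E\,\Pi f(X)+\epsilon.$$
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:two} with $V=\beta\,\Pi f$ and $\beta=2n/\epsilon$, and
bound $\E[f(Y)\mid X]$ by Lemma \ref{lem:projection}.
\end{proof}

\section{Which vectors are sums of three Gaussians?}\label{sec:vectors}

\subsection{Vectors dominated in convex order}

The following is \cite[Theorem 1.1]{HST26}.

\begin{thm}[Convex order]\label{thm:order}
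If $\E\varphi(X)\leq\E\varphi(G)$ for all convex $\varphi$, then $X$ is a sum of
three standard Gaussian vectors.
\end{thm}

\begin{proof}
Taking $\varphi=\|\cdot\|$ shows that $X$ is integrable. The couplings of $X$
with two standard Gaussian vectors form a convex set, which is weakly compact by
Prokhorov's theorem. The same is then true of the set $\mathcal P$ of all
possible laws of $X+G_1+G_2$. For every bounded continuous $f$, Corollary
\ref{cor:key} and Lemma \ref{lem:projection} give
$$\inf_{\nu\in\mathcal P}\int f\,d\nu\leq\E\,\Pi f(X)\leq\E\,\Pi f(G)
=\int f\,d\gamma_n.$$
So no such $f$ separates $\gamma_n$ from $\mathcal P$, and
$\gamma_n\in\mathcal P$ by the Hahn--Banach theorem. In the corresponding
coupling, $G_3:=X+G_1+G_2$ is standard Gaussian and $X=G_3+(-G_1)+(-G_2)$.
\end{proof}

\subsection{Subgaussian vectors}

The next statement is the theorem of Talagrand and van Handel
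\cite{Tal87,Van25}, with an explicit constant. We estimate the slope of
$\varphi$ at $X/20$ from noisy observations of increasing strength. Step 1
bounds the errors, and is a dyadic and penalized form of the identity of
\cite{PZ26a,Zad26} between Gaussian width and least squares error. Step 2 chains
along the estimators, using relative entropy in place of cardinality as in
\cite{AAV18,Liu25}.

\begin{thm}[Comparison]\label{thm:comparison}
If $X$ satisfies \eqref{mgf}, then $\E\varphi(X/20)\leq\E\varphi(G)$ for all
convex $\varphi$.
\end{thm}

\begin{proof}
By \eqref{mgf}, $X$ is centered and square integrable. By monotone convergence,
we may assume that $\varphi(y)=\max_{t\in T}(\ip{t}{y}-a(t))$ with
$T\subset\R^n$ finite. Ties between maximizers will be broken by a fixed order
on $T$. Let $R\in T$ be the maximizer for $y=X/20$. The claim is then
\begin{equation}\label{goal}
\E\ip{R}{X}\leq20D,\quad\text{where } D:=\E\varphi(G)+\E\,a(R).
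\end{equation}

Fix $u_0>0$ and a point $R_0\in T$. Let $N_1,N_2,\dots$ be independent standard
Gaussian vectors, independent of $X$. For $k\geq1$, set $u_k:=2^ku_0$ and
$Y_k:=u_kR+N_k$, and let $R_k$ maximize
$$\ip{t}{Y_k}-a(t)-\tfrac12u_k\|t\|^2$$
over $t\in T$. Thus $R_k$ is a function of $Y_k$. Put
$$d_k:=\E\|R_k-R\|^2\quad\text{and}\quad S:=\sum_{k\geq0}u_kd_k.$$

\emph{Step 1: $S\leq4D+u_0d_0$.} With $G$ independent of $X$, define for $u>0$
$$M(u):=\E\max_{t\in T}\big(\ip{t}{G}-a(t)-\tfrac12u\|t-R\|^2\big).$$
Choosing $t=R$ gives $M(u)\geq-\E\,a(R)$, and dropping the last term gives
$M(u)\leq\E\varphi(G)$. If $G=N_k$ and $u=u_k$, expanding the square shows that
the maximum is attained at $R_k$. Using the same point $R_k$ for
$u=u_{k-1}=u_k/2$, we get
$$M(u_{k-1})\geq M(u_k)+\tfrac14u_kd_k.$$
Summing over $k\geq1$ proves the claim. In particular $d_k\to0$.

\emph{Step 2: $\E\ip{R}{X}\leq5S$.} Let $p$ be the density of $\gamma_n$, and
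for $k\geq1$ set
$$\Delta_k:=R_k-R_{k-1},\qquad
L_k:=\prod_{j=1}^k\frac{p(Y_j-u_jR_{j-1})}{p(Y_j-u_jR)}.$$
The denominator of $L_k$ is the conditional density of $(Y_1,\dots,Y_k)$ given
$X$. The numerator is a function of $(Y_1,\dots,Y_k)$ alone. It is a probability
density, as one sees by integrating out $Y_k,\dots,Y_1$ in this order. So under
the probability $L_k\,d\PP$, the vector $X$ keeps its law and is independent of
$(Y_1,\dots,Y_k)$, hence of $\Delta_k$. By \eqref{mgf},
$$\E\Big[L_k\exp\big(u_k\ip{\Delta_k}{X}-\tfrac12u_k^2\|\Delta_k\|^2\big)\Big]
\leq1.$$
Since $N_j$ is centered and independent of $(R,R_{j-1})$,
$$-\E\log L_k=\frac12\sum_{j=1}^k
\E\big[\|N_j+u_j(R-R_{j-1})\|^2-\|N_j\|^2\big]=2\sum_{j=0}^{k-1}u_j^2d_j.$$
Jensen's inequality and the bound $\E\|\Delta_k\|^2\leq2(d_k+d_{k-1})$ now yield
$$\E\ip{\Delta_k}{X}\leq u_kd_k+u_kd_{k-1}+\frac2{u_k}\sum_{j=0}^{k-1}u_j^2d_j.$$
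Sum over $k\geq1$. The left side telescopes to $\E\ip{R-R_0}{X}=\E\ip{R}{X}$,
because $R_k\to R$ in $L^2$. Since $\sum_{k>j}u_k^{-1}=u_j^{-1}$, the three
terms on the right contribute at most $S$, $2S$ and $2S$. This proves the claim.

The two steps give $\E\ip{R}{X}\leq20D+5u_0d_0$. As $d_0$ does not depend on
$u_0$, letting $u_0\to0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Theorem \ref{thm:comparison}, Theorem \ref{thm:order} applies to $X/20$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:S}]
It suffices to check that $\E e^{\ip{t}{X}}\leq e^{8\|t\|^2}$ for all $t$. Then
$X/4$ satisfies \eqref{mgf}, so $X/80=G_1+G_2+G_3$, and repeating each summand
$80$ times gives $X$.

In case (a), integrating the tail bound gives
$\E\ip{t}{X}^{2k}\leq2^{k+1}k!\,\|t\|^{2k}$. Let $X'$ be an independent copy of
$X$. By Jensen's inequality and $(2k)!\geq2^k(k!)^2$,
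$$\E e^{\ip{t}{X}}\leq\E\cosh\ip{t}{X-X'}\leq\E\cosh\ip{2t}{X}
\leq1+2\sum_{k\geq1}\frac{(4\|t\|^2)^k}{k!}\leq e^{8\|t\|^2}.$$

In case (b), use $e^s\leq1+s+\frac12s^2e^{|s|}$, then
$\Lambda\|t\|\leq\frac12(\Lambda^2+\|t\|^2)$ and
$\Lambda^2e^{-\Lambda^2/2}\leq1$:
\[
\E e^{\ip{t}{X}}\leq1+\tfrac12\|t\|^2\Lambda^2e^{-\Lambda^2+\Lambda\|t\|}
\leq1+\tfrac12\|t\|^2e^{\|t\|^2/2}\leq e^{\|t\|^2}.\qedhere
\]
\end{proof}

\section{Which convex sets lie in a sum of large sets?}\label{sec:sets}

\subsection{A sublevel set of the projection}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $f:=\mathbf 1_{\R^n\setminus A}$, $\varphi:=\Pi f$ and
$\delta:=1-\gamma_n(A)<\frac14$. The set $K_A$ is closed and convex because
$\varphi$ is convex. For $x\in\R^n$ and $\epsilon>0$, Corollary \ref{cor:key}
with $X=x$ gives standard Gaussian vectors $G_1,G_2$ such that
$$\PP[x+G_1+G_2\notin A]\leq\varphi(x)+\epsilon.$$
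In particular $\varphi\geq0$. Since $\E\varphi(G)=\delta$, Markov's inequality
gives $\gamma_n(K_A)\geq1-2\delta$.

If $x\in K_A$, choose $\epsilon$ with $\varphi(x)+\epsilon+2\delta<1$. By the
union bound, with positive probability the three vectors $x+G_1+G_2$, $-G_1$ and
$-G_2$ all lie in $A$. Their sum is $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:T}]
We enlarge $A$ in the standard way, as in \cite[Section 1]{Son26}. Let
$\Phi(s):=\gamma_1((-\infty,s])$ and $A':=A+B(0,\frac14)$. The Gaussian
isoperimetric inequality \cite{Bor75} states that
$\gamma_n(A+B(0,\rho))\geq\Phi(\Phi^{-1}(\gamma_n(A))+\rho)$. Since
$\Phi^{-1}(\frac23)>0.43$, it gives $\gamma_n(A')>\Phi(0.68)>\frac34$.

If $\|v\|\leq\frac34$, the total variation distance between the laws of $v-G$
and $G$ is $2\Phi(\|v\|/2)-1\leq\|v\|/\sqrt{2\pi}<\frac13$. So
$\gamma_n(v-A)>\frac13$, and $v-A$ meets $A$. Thus $B(0,\frac34)\subset A+A$.
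By Theorem \ref{thm:convex}, $\gamma_n(K_{A'})>\frac12$ and
$$K_{A'}\subset A_{(3)}+B(0,\tfrac34)\subset A_{(5)}.$$
For large $\rho$, the set $K_{A'}\cap B(0,\rho)$ is the required convex body.
An orthogonal map that preserves $A$ also preserves $A'$. By uniqueness of the
projection, it preserves $K_{A'}$.
\end{proof}

\subsection{Further discussion}

Markov's inequality can be replaced above by S. Kwapie\'n's theorem
\cite{Kwa94} that a convex function of $G$ is at most its mean with probability
at least $\frac12$. For $\delta<\frac13$, the same union bound then shows that
$\{\varphi\leq\delta\}$ is a convex subset of $A+A+A$ of measure at least
$\frac12$. This recovers the threshold $\gamma_n(A)>\frac23$ for three summands,
which O. Mazhar \cite{Maz26} obtained from Kwapie\'n's theorem and a minimax
argument. We have not tried to optimize the constants $20$, $80$ and $240$.

\end{document}
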